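\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{A horizontal Sato--Tate law for Kloosterman sums\\ modulo products of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kloosterman sum modulo $pq$ is the product of a sum modulo $p$ and a sum modulo $q$. We prove that as $p,q$ run through the primes up to $x$, these two factors become independent Sato--Tate variables for almost all values of the parameter, where the parameter need only have height a power of $\log x$. The result is unconditional, and it holds for products of any number $r\ge2$ of primes. It comes from an inequality for arbitrary twisted multiplicative functions, which turns any vertical equidistribution law into a horizontal one for two primes. As an application, we show that almost all of these sums are uncorrelated with the Hecke eigenvalues of a given Maass form.
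\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Some history}

Let $c$ be a positive integer, and $a$ a rational number whose numerator and denominator are prime to $c$. The {\em normalized Kloosterman sum} is
\[\Kl(a;c)=\frac1{\sqrt c}\sum_{u\ol u\equiv1\bmod c}e^{2\pi i(u+a\ol u)/c}.\]
Such sums make up the geometric side of Kuznetsov's trace formula \cite{Ku}. The spectral side is governed by the Sato--Tate measure
\[d\mu_\infty(t)=\frac1\pi\sqrt{1-\tfrac{t^2}4}\,dt\qquad(-2\le t\le2).\]
Indeed, Knightly and Li \cite{KL} showed that $\mu_\infty$ is the limit, as the level grows, of the weighted distribution of the eigenvalues of $T_p$ on Maass forms. The same measure should govern the geometric side. Weil's bound places $\Kl(a;p)$ in $[-2,2]$, and Katz \cite{Ka1} conjectured that for fixed $a$ these numbers are $\mu_\infty$-equidistributed as the prime $p$ varies. He also asked whether they are, up to a fixed sign, the Hecke eigenvalues of a Maass form. Both problems are open. It is not even known that $\Kl(1;p)$ changes sign infinitely often.

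Katz \cite{Ka2} did prove the ``vertical'' law, in which $a$ runs through $\F_p^*$ and $p\to\infty$. Two routes have led from there toward the ``horizontal'' conjecture. The first is to average over the parameter. Michel \cite{Mi} showed that the vertical law persists when $a$ is confined to an interval of length $p^{1/2+\e}$, and Shparlinski \cite{Sh} proved the conjecture on average over two parameters. See also \cite{FKMS} for bilinear averages. In all of this work the parameters range over a fixed power of the modulus.

The second route is to give the modulus more than one prime factor. For distinct primes $p,q$,
\begin{equation}\label{two}
\Kl(a;pq)=\Kl(a\ol q^2;p)\,\Kl(a\ol p^2;q).
\end{equation}
Michel \cite{Mi} proved that each factor on the right, taken by itself, is $\mu_\infty$-equidistributed as $p,q\le x$ vary. He deduced that $|\Kl(1;pq)|\ge0.64$ for a positive proportion of the pairs. Li and Zhong \cite{LZ} have studied the oscillation of these absolute values. Combining such results with a sieve and Kuznetsov's formula, Fouvry and Michel \cite{FM} found infinitely many sign changes of $\Kl(1;c)$ on moduli with at most $23$ prime factors. After a series of improvements, Matom\"aki and Xi \cite{MX} and Hu, Liu and Zhang \cite{HLZ} have reduced $23$ to $3$. Drappeau and Maynard \cite{DM} reached $2$ by assuming the existence of exceptional zeros, and Xi \cite{Xi} treated an almost-prime version of the question about Maass forms.

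The obstacle on this route is the {\em joint} distribution of the two factors in \eqref{two}. Their separate laws do not exclude a reciprocity law tying one to the other, and so they do not determine the distribution of the product.

\subsection{Overview of the results}

We prove that the two factors are independent, at the cost of an extremely short average over the parameter. The full result is Theorem \ref{dist}. Here is a special case. Let $H=(\log x)^A$, where $A$ is a large absolute constant, and consider the parameters
\[a=(m/N)^2,\qquad 1\le m\le H,\quad N\le H\text{ prime}.\]
For all of them outside a subset of proportion $o(1)$, we have
\begin{equation}\label{special}
\frac{\#\{p,q\le x\mid \Kl(a\ol q^2;p)\in I_1,\ \Kl(a\ol p^2;q)\in I_2\}}{\pi(x)^2}
=\mu_\infty(I_1)\,\mu_\infty(I_2)+o(1)
\end{equation}
as $x\to\infty$, uniformly in the intervals $I_1,I_2$. This determines the limiting distribution of $\Kl(a;pq)$; in particular each sign occurs half of the time. If $H$ is any small power of $x$, we save a power of $x$ in the error term.

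The two sums in \eqref{special} are the local factors at $p$ and $q$ of $S_\chi(m,m;Npq)$, which occurs in the Kuznetsov formula of level $N$ for the $m^{\rm th}$ Fourier coefficients (\cite{KL}, \S9.2 and \S10). We therefore call $m$ the index and $N$ the level.

This falls short of Katz's conjecture in two respects. The modulus is not prime, and the exceptional set of parameters may depend on $x$, so that no individual $a$ is covered.

The main ingredient is Theorem \ref{main}, which bounds the sum
\[\sum_{p,q\le x}f_p(m\ol{Nq})\,g_q(m\ol{Np})\]
for almost all $(m,N)$. Here $f_p$ and $g_q$ are {\em arbitrary} bounded functions modulo $p$ and $q$, with $f_p$ of mean zero. The proof has two halves. In Sections \ref{switchsec} and \ref{index} we show that, as a function of $m$, the sum can be large only if it has a large average along some arithmetic progression. In Section \ref{level} we express such an average in terms of the Fourier transforms of $f$ and $g$ at small nonzero multiples of $N$. An integer is a multiple of few $N$, so the large sieve shows that few levels can be exceptional.

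Several of the tools are borrowed. Fouvry and Michel remove one periodic factor by the Cauchy--Schwarz inequality (\cite{FM}, Proposition 7.2). The switch to a complementary divisor comes from the work of Duke, Friedlander and Iwaniec on Kloosterman fractions \cite{DFI}, to which Bettin and Chandee added an average over the numerator \cite{BC}. The point here is that after the switch the {\em second} periodic factor no longer depends on the numerators, so it can be removed as well. Lemma \ref{bdh} follows the usual proof of the Barban--Davenport--Halberstam theorem (\cite{IK}, Chapter 17). General twisted multiplicative functions were studied by Kowalski and Soundararajan \cite{KS}, who bounded averages of their absolute values.

Theorem \ref{main} handles any even number of primes. In Section \ref{odd} we allow one additional prime, and in that case no average over the level is needed. The equidistribution theorem and the application to Hecke eigenvalues are in Section \ref{Equi}. We have not tried to optimize any exponent.

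\section{Preliminaries}

\subsection{Notation}

We write $e(t)=e^{2\pi it}$, $\tau$ for the divisor function, and $\varphi$ for Euler's function. A bar over an integer denotes its inverse to the relevant modulus, and a star on a sum restricts it to reduced residues or to primitive characters. The Chebyshev polynomials
\[X_j(2\cos\theta)=\frac{\sin((j+1)\theta)}{\sin\theta}\qquad(j\ge0)\]
are orthonormal for $\mu_\infty$, and $|X_j|\le j+1$ on $[-2,2]$.

\subsection{The large sieve}

We use two forms of the large sieve (\cite{IK}, Theorems 7.11 and 7.13). Let $\alpha_{u/c}$ be complex numbers indexed by the reduced fractions modulo $1$ with $c\le Q$. For any interval $\mathcal J$ of length $Q^2$,
\begin{equation}\label{LS1}
\sum_{\nu\in\mathcal J}\Bigl|\sum_{u/c}\alpha_{u/c}\,e(\nu u/c)\Bigr|^2\ll Q^2\sum_{u/c}|\alpha_{u/c}|^2.
\end{equation}
The multiplicative form, summed over dyadic ranges of conductors, gives
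\begin{equation}\label{LS2}
\sum_{R<\rho\le D}\frac1{\varphi(\rho)}\sideset{}{^*}\sum_{\chi\bmod\rho}\Bigl|\sum_{k\le K}\beta_k\chi(k)\Bigr|^2\ll\Bigl(D+\frac KR\Bigr)\sum_{k\le K}|\beta_k|^2\qquad(R\ge1).
\end{equation}

\subsection{Vertical estimates and discrepancy}

\begin{lemma}\label{katz}
Let $p$ be an odd prime, let $j,s\ge1$, and let $\alpha_1,\dots,\alpha_s\in\F_p^*$ be distinct. For $v\in\{2,-4\}$ and every integer $h$,
\[\Bigl|\sum_{u\in\F_p^*}e(hu/p)\prod_{i=1}^sX_j(\Kl(\alpha_iu^v;p))\Bigr|\le3(j+1)^s\sqrt p.\]
\end{lemma}

\begin{proof}
The function $\Kl(\,\cdot\,;p)$ is the trace function of a lisse sheaf on $\mathbf G_m$ of rank two, weight zero and trivial determinant. This sheaf is tame at $0$, has slope $\frac12$ at $\infty$, and has geometric monodromy group $\SL_2$ (\cite{Ka2}, Theorems 4.1.1 and 11.1). The direct sum of its multiplicative translates by the $\alpha_i$ has geometric monodromy group $\SL_2^s$ (\cite{FKM}, \S\S2--3). As this group is connected, it is unchanged on pulling back by $u\mapsto u^v$.

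The summand is therefore the trace function of a geometrically irreducible sheaf of rank $(j+1)^s>1$, for which only $H^1_c$ is nonzero. The dimension of $H^1_c$ is the sum of the Swan conductors at $0$ and $\infty$. The slopes are at most $2$ at $0$ and at most $1$ at $\infty$, so Deligne's theorem \cite{De} gives the bound.
\end{proof}

The {\bf discrepancy} of a finite sequence in $[-2,2]^r$ is the supremum, over all boxes, of the absolute difference between the proportion of points in the box and its $\mu_\infty^{\otimes r}$-measure.

\begin{lemma}\label{ET}
Let $W_{\mathbf j}$ be the mean of $X_{j_1}(t_1)\cdots X_{j_r}(t_r)$ over such a sequence. For any integer $J\ge1$, the discrepancy is
\[\ll_r\frac1J+\sum_{\mathbf 0\ne\mathbf j\in\{0,\dots,J\}^r}|W_{\mathbf j}|.\]
\end{lemma}

\begin{proof}
Symmetrizing Selberg's trigonometric polynomials (\cite{Mo}, Chapter 1), we obtain for each interval $I$ polynomials $S_I^-\le\mathbf 1_I\le S_I^+$ of degree at most $J$. They are $O(1)$ on $[-2,2]$, and $\int(S_I^+-S_I^-)\,d\mu_\infty\ll1/J$. Their coefficients in the basis $\{X_j\}$ are thus $O(1)$. Now average the inequality
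\[\Bigl|\prod_i\mathbf 1_{I_i}(t_i)-\prod_iS^+_{I_i}(t_i)\Bigr|\ll_r\sum_i(S^+_{I_i}-S^-_{I_i})(t_i)\]
over the sequence and over $\mu_\infty^{\otimes r}$, and expand in the $X_j$.
\end{proof}

\section{The complementary divisor}\label{switchsec}

The following notation is in force through Section \ref{odd}. Let $H$ be an integer with
\[4\le H\le Q^{1/2}.\]
Call an integer {\bf rough} if all of its prime factors exceed $H^2$. For each rough $c\le Q$ we are given functions $f_c,g_c$ on $(\Z/c\Z)^*$ of absolute value at most $1$. We extend them by zero to $\Z/c\Z$. All implied constants in these sections are absolute.

It is convenient to discard the small moduli. Let $1\le L\le H^{1/2}$ be a parameter, let $I=(Q/L,Q]$, and let $\mathcal C$ be the set of rough integers in $I$. Given a function $w(k,t)$ of two integer variables with $|w|\le1$, put
\[B(w)=\sum_{k\le H}\ \sum_{\substack{c,c'\in\mathcal C\\(c,c')=1}}w(k,cc')\,f_c(k\ol{c'})\,g_{c'}(k\ol c).\]
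For positive integers $d,c_1,c_2$, define
\begin{equation}\label{Cd}
C_d(c_1,c_2)=\sum_{\substack{k_1,k_2\le H,\ n\in I\\k_1c_2-k_2c_1=dn}}w(k_1,nc_1)\,\ol{w(k_2,nc_2)}.
\end{equation}
This expression involves neither $f$ nor $g$.

\begin{lemma}\label{switch}
We have
\[|B(w)|^2\le HQ^4+2Q^2\sum_{d\le HL}\ \sum_{\substack{c_1,c_2\le Q\\(c_1c_2,d)=1}}|C_d(c_1,c_2)|.\]
\end{lemma}

\begin{proof}
Group the terms of $B(w)$ according to $c$ and the class of $k\ol{c'}$ modulo $c$. There are at most $Q^2$ groups, and $f$ is constant on each. Apply the Cauchy--Schwarz inequality, and by positivity replace $c$ with an arbitrary integer $n\in I$. On opening the square,
\[|B(w)|^2\le Q^2\sum w(k_1,nc_1)\ol{w(k_2,nc_2)}\,g_{c_1}(k_1\ol n)\,\ol{g_{c_2}(k_2\ol n)}.\]
Here the sum is over $n\in I$, $k_1,k_2\le H$ and $c_1,c_2\in\mathcal C$ such that $(c_1c_2,n)=1$ and
\begin{equation}\label{dn}
k_1c_2-k_2c_1=dn
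\end{equation}
for some integer $d$. Necessarily $|d|\le HL\le H^2$.

If $d=0$, then roughness forces $c_1=c_2$ and $k_1=k_2$. There are at most $HQ^2$ such terms.

If $d\ne0$, then $dk_1k_2$ is prime to $c_1c_2$, and \eqref{dn} gives
\[(c_1,n)=(c_1,c_2)=(c_2,n).\]
Thus the condition $(c_1c_2,n)=1$ simply says that $(c_1,c_2)=1$. Reducing \eqref{dn} modulo $c_1$ and modulo $c_2$, we find
\[k_1\ol n\equiv d\,\ol{c_2}\bmod c_1,\qquad k_2\ol n\equiv-d\,\ol{c_1}\bmod c_2.\]
So the two values of $g$ depend only on $(d,c_1,c_2)$. They come out of the sum over $k_1,k_2,n$, which for $d>0$ is then $C_d(c_1,c_2)$. Exchanging the subscripts accounts for $d<0$.
\end{proof}

\section{Twisted multiplicative sums}

For a nonempty set $\cN$ of integers in $[1,H]$, define
\begin{equation}\label{Delta}
\Delta=\Delta(\cN,Q)=\max_{1\le\nu\le Q^3}\frac{\#\{N\in\cN: N\mid\nu\}}{\#\cN}.
\end{equation}
Note that $1/H\le\Delta\le1$. In this section we prove the following.

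\begin{theorem}\label{main}
Suppose that $\sum_uf_c(u)=0$ for every $c$. Then
\[\frac1{H\,\#\cN}\sum_{N\in\cN}\sum_{m\le H}\Biggl|\sum_{\substack{c,c'\le Q\ {\rm rough}\\(c,c')=1}}f_c(m\ol{Nc'})\,g_{c'}(m\ol{Nc})\Biggr|\ll Q^2\,\Delta^{1/336}\log H.\]
\end{theorem}

\noindent{\em Remark:} The average over $N$ cannot be omitted in this generality. The functions $f_p(u)=g_p(u)=e(u/p)$ have negligible mean for large primes $p$, and yet $f_p(m\ol q)g_q(m\ol p)=e(m/pq)$ is close to $1$.\medskip

Write $T(m,N)$ for the inner sum in the theorem, restricted to $c,c'\in\mathcal C$. The restriction changes it by $O(Q^2/L)$. By a {\bf progression} we mean an arithmetic progression contained in $\{1,\dots,H\}$.

\subsection{Averaging over the index}\label{index}

Let $\beta(1),\dots,\beta(H)$ be complex numbers of absolute value at most $1$. Suppose that $1/H\le\eta\le1$ and
\begin{equation}\label{eta}
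\Bigl|\sum_{k\in\cA}\beta(k)\Bigr|\le\eta H\qquad\text{for every progression }\cA.
\end{equation}

\begin{lemma}\label{bdh}
For intervals $J_1,J_2\subseteq[1,H]$, let
\[S_d(\lambda)=\sum_{\substack{k_1\in J_1,\ k_2\in J_2\\\lambda k_1\equiv k_2\bmod d}}\beta(k_1)\ol{\beta(k_2)}.\]
Then
\[\sum_{d\le HL}\frac1d\sideset{}{^*}\sum_{\lambda\bmod d}|S_d(\lambda)|\ll H^2\eta^{1/4}(\log H)^4.\]
\end{lemma}

\begin{proof}
As $\lambda$ is a unit, the congruence implies that $(k_1,d)=(k_2,d)$. Call this number $t$, and write $d=td'$. By orthogonality of characters,
\[S_d(\lambda)=\sum_{td'=d}\frac1{\varphi(d')}\sum_{\chi\bmod d'}\chi(\lambda)E_1\ol{E_2},\qquad E_i=\sum_{tk\in J_i}\beta(tk)\chi(k).\]
The units modulo $d$ cover the units modulo $d'$ evenly. Applying the Cauchy--Schwarz inequality first in $\lambda$ and then in $d'$, we bound the sum in the lemma by
\begin{equation}\label{Vt}
\sum_{t\le H}\sum_{d'\le HL}\frac1{\varphi(d')}\Bigl(\sum_{\chi\bmod d'}|E_1E_2|^2\Bigr)^{1/2}\ll(\log H)^{1/2}\sum_{t\le H}V_t^{1/2},
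\end{equation}
where
\[V_t=\sum_{d'\le HL}\frac1{\varphi(d')}\sum_{\chi\bmod d'}|E_1E_2|^2.\]

Fix $t$ and put $K=H/t$. Write $d'=\rho l$, where $\chi$ is induced from the primitive character $\chi^*$ modulo $\rho$. Then $\chi(k)=\chi^*(k)\mathbf 1_{(k,l)=1}$ and $\varphi(d')\ge\varphi(\rho)\varphi(l)$. Let $R=\eta^{-1/2}$.

For fixed $l$, the product $E_1E_2$ is a sum of $\chi^*(k)$ over $k\le K^2$ with coefficients bounded by $\tau(k)$. By \eqref{LS2}, the conductors $\rho>R$ contribute
\[\ll\sum_{l\le HL}\frac1{\varphi(l)}\Bigl(HL+\frac{K^2}R\Bigr)K^2(\log H)^3\ll K^2H^2\eta^{1/2}(\log H)^4\]
to $V_t$. We have used $HL\le H^{3/2}\le H^2\eta^{1/2}$.

For $\rho\le R$, remove the condition $(k,l)=1$ by M\"obius inversion and sort $k$ into classes modulo $\rho$. This breaks $E_2$ into at most $\tau(l)R$ sums over progressions, so $|E_2|\le\tau(l)R\eta H$ by \eqref{eta}. Trivially $|E_1|\le K$. These conductors therefore contribute
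\[\le\sum_{l\le HL}\frac{\tau(l)^2}{\varphi(l)}R^3\eta^2H^2K^2\ll K^2H^2\eta^{1/2}(\log H)^4.\]
Hence $V_t^{1/2}\ll t^{-1}H^2\eta^{1/4}(\log H)^2$, and the lemma follows from \eqref{Vt}.
\end{proof}

\begin{proposition}\label{structure}
Under the hypothesis \eqref{eta}, for every $N\le H$,
\[\sum_{m\le H}\beta(m)T(m,N)\ll HQ^2\eta^{1/24}(\log H)^2.\]
\end{proposition}

\begin{proof}
Replacing $f_c(u),g_c(u)$ by $f_c(\ol Nu),g_c(\ol Nu)$, we may assume that $N=1$. The sum is then $B(w)$ with $w(k,t)=\beta(k)$, and we apply Lemma \ref{switch}.

Let $M=\lceil\eta^{-1/12}\rceil$, and cut $[1,H]$ into $M$ intervals of length at most $H/M$. Given $d,c_1,c_2$, call a product $J_1\times J_2$ of two of them {\em interior} if $k_1c_2-k_2c_1$ lies in the real interval $dI$ at all of its points. An interior square contributes exactly $S_d(c_2\ol{c_1})$ to \eqref{Cd}. Each unit $\lambda$ modulo $d$ equals $c_2\ol{c_1}$ for at most $2Q^2/d$ pairs $c_1,c_2\le Q$. Summing Lemma \ref{bdh} over all $M^2$ squares, we see that the interior squares contribute
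\begin{equation}\label{interior}
\ll M^2Q^2H^2\eta^{1/4}(\log H)^4
\end{equation}
to $\sum_{d,c_1,c_2}|C_d(c_1,c_2)|$.

In each remaining term of \eqref{Cd}, the number $k_1c_2-k_2c_1$ is a multiple of $d$ within $2HQ/M$ of an endpoint of $dI$. As $d\le HL\le HQ/M$, this leaves it $O(HQ/(Md))$ possible values. For given $k_1,k_2$, each value is taken by at most $2Q(k_1,k_2)/\max(k_1,k_2)$ pairs $c_1,c_2\le Q$. Since
\[\sum_{k_1,k_2\le H}\frac{(k_1,k_2)}{\max(k_1,k_2)}\le\sum_{t\le H}\ \sum_{l_1,l_2\le H/t}\frac1{\max(l_1,l_2)}\ll H\log H,\]
the total number of remaining terms is
\begin{equation}\label{boundary}
\ll M^{-1}Q^2H^2(\log H)^2.
\end{equation}
By \eqref{interior}, \eqref{boundary} and Lemma \ref{switch}, $|B(w)|^2\ll H^2Q^4\eta^{1/12}(\log H)^4$.
\end{proof}

\subsection{Averaging over the level}\label{level}

We now control the sums of $T(m,N)$ over progressions. Put
\[\eta_N=\frac1{HQ^2}\max_{\cA}\Bigl|\sum_{m\in\cA}T(m,N)\Bigr|.\]

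\begin{proposition}\label{progressions}
If every $f_c$ has sum zero, then
\[\frac1{\#\cN}\sum_{N\in\cN}\eta_N\ll\frac1L+\Delta L^6.\]
\end{proposition}

\begin{proof}
A progression with difference greater than $L$ has $O(H/L)$ terms, and we estimate its contribution trivially. So fix $\rho\le L$, and consider
\[\cA=\{m\in J\mid m\equiv m_0\bmod\rho\},\]
where $J\subseteq[1,H]$ is an interval. Partition $\mathcal C$ into $O(\rho L\log2L)$ {\em cells}, each contained in a class modulo $\rho$ and in an interval $(y,y(1+1/L)]$ with $Q/L\le y<Q$. Take two cells $\cY,\cY'$ with left endpoints $y,y'$, and let $Z=yy'$. For $c\in\cY$ and $c'\in\cY'$ we have $1<cc'/Z\le1+3/L$. Also, the class $s\equiv m_0\ol{cc'}\bmod\rho$ is the same for all such $c,c'$.

Define the piecewise linear function
\[\psi(t)=\min\Bigl(1,\ \frac LH\operatorname{dist}(t,\R\setminus J)\Bigr).\]
Then $\psi(mZ/cc')$ differs from $\mathbf 1_J(m)$ for only $O(H/L)$ integers $m$. Replacing the latter by the former for all $c,c'$ thus changes $\sum_{m\in\cA}T(m,N)$ by $O(HQ^2/L)$. Let $V$ be the function of period $1$ that equals $\psi(\rho Z\xi)$ for $0\le\xi<1$. On this interval it is supported in $[1/\rho Z,H/\rho Z]$.

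Suppose that $(c,c')=1$. By the Chinese remainder theorem, the relation
\[\frac uc+\frac{u'}{c'}+\frac s\rho\equiv\frac m{\rho cc'}\bmod1\]
matches the pairs $(u\bmod c,\ u'\bmod c')$ with the classes $m\bmod\rho cc'$ for which $m\equiv m_0\bmod\rho$. Here $m\ol{c'}\equiv\rho u\bmod c$ and $m\ol c\equiv\rho u'\bmod c'$. Therefore
\begin{multline}\label{farey}
\sum_{m\equiv m_0\bmod\rho}\psi\Bigl(\frac{mZ}{cc'}\Bigr)f_c(m\ol{Nc'})g_{c'}(m\ol{Nc})\\
=\sum_{u,u'}f_c(\rho u\ol N)\,g_{c'}(\rho u'\ol N)\,V\Bigl(\frac uc+\frac{u'}{c'}+\frac s\rho\Bigr).
\end{multline}
If instead $(c,c')>1$, the right-hand side vanishes. Indeed, the fractional part of the argument of $V$ is then a multiple of $(c,c')/\rho cc'$, and by roughness this number exceeds $H^2/4\rho Z\ge H/\rho Z$. We may thus sum the right-hand side over all of $\cY\times\cY'$.

Expand $V$ in its Fourier series, and replace $u,u'$ by $Nu,Nu'$. The sum becomes
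\begin{equation}\label{fourier}
\sum_{h\in\Z}\widehat V(h)\,e(hs/\rho)\,F_\cY(Nh)\,G_{\cY'}(Nh),
\end{equation}
where
\[F_\cY(\nu)=\sum_{c\in\cY}\ \sideset{}{^*}\sum_{u\bmod c}f_c(\rho u)\,e(\nu u/c)\]
and $G_{\cY'}$ is formed from $g$ in the same way. These two functions do not depend on $N$, $J$ or $m_0$. By hypothesis $F_\cY(0)=0$, so the term $h=0$ is absent.

The integral of $V$ over a period is at most $H/\rho Z$, and the total variation of $V'$ is $O(L\rho Z/H)$. Since $Q^2/L^2\le\rho Z\le LQ^2$, it follows that
\[\widehat V(h)\ll L^2\min\Bigl(\frac H{Q^2},\frac{Q^2}{Hh^2}\Bigr)\le\frac{L^2H}{Q^2}\min\Bigl(1,\frac{Q^4}{(Nh)^2}\Bigr).\]
This bound is uniform in $J$. Taking absolute values in \eqref{fourier}, we conclude that
\begin{equation}\label{etaN}
\eta_N\ll\frac1L+\frac{L^2}{Q^4}\sum_{\rho\le L}\sum_{\cY,\cY'}\sum_{\substack{\nu\ne0\\N\mid\nu}}\min\Bigl(1,\frac{Q^4}{\nu^2}\Bigr)|F_\cY(\nu)G_{\cY'}(\nu)|.
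\end{equation}

The level now appears only in the condition $N\mid\nu$. For $0<|\nu|\le Q^3$, this condition holds for a proportion at most $\Delta$ of the $N\in\cN$. For $|\nu|>Q^3$ we instead use $(Q^2/|\nu|)^{1/2}\le Q^{-1/2}\le\Delta$. The average over $N$ of the innermost sum in \eqref{etaN} is therefore at most
\[\Delta\sum_{\nu\ne0}\min\Bigl(1,\frac{Q^2}{|\nu|}\Bigr)^{3/2}|F_\cY(\nu)G_{\cY'}(\nu)|\ll\Delta Q^3(\#\cY\,\#\cY')^{1/2}.\]
For the last step, split the range of $\nu$ into intervals of length $Q^2$, and on each one apply the Cauchy--Schwarz inequality and \eqref{LS1}. Finally,
\[\sum_{\rho\le L}\sum_{\cY,\cY'}(\#\cY\,\#\cY')^{1/2}\ll\sum_{\rho\le L}Q\rho L\log2L\ll QL^4.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $L=\Delta^{-1/7}$, so that $1\le L\le H^{1/7}$. For each $N\in\cN$, the sequence $\beta(m)=\ol{T(m,N)}/Q^2$ satisfies \eqref{eta} with $\eta=\max(\eta_N,1/H)$. By Proposition \ref{structure},
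\[\frac1H\sum_{m\le H}|T(m,N)|\le\Bigl(\frac1H\sum_{m\le H}|T(m,N)|^2\Bigr)^{1/2}\ll Q^2\Bigl(\eta_N+\frac1H\Bigr)^{1/48}\log H.\]
By Proposition \ref{progressions}, the mean of $\eta_N+1/H$ over $\cN$ is $O(\Delta^{1/7})$. By concavity, the mean of the right-hand side above is then $O(Q^2\Delta^{1/336}\log H)$. Restoring the moduli $c,c'\le Q/L$ costs only $O(Q^2\Delta^{1/7})$. This proves the theorem.\qed

\section{An additional Kloosterman factor}\label{odd}

Let $\ell$ be a prime with $H^{50}\le\ell\le Q$, let $j\ge1$ and $\alpha\in\F_\ell^*$, and put
\[R(u)=\frac{X_j(\Kl(\alpha u^2;\ell))}{j+1}\qquad(u\in\F_\ell^*).\]
We interpret $R(k\ol t)$ as $0$ when $\ell\mid t$. No assumption is made here about the means of $f_c$ and $g_c$.

\begin{proposition}\label{extra}
We have
\[\frac1H\sum_{m\le H}\Biggl|\sum_{\substack{c,c'\le Q\ {\rm rough}\\(c,c')=1}}f_c(m\ol{c'})\,g_{c'}(m\ol c)\,R(m\ol{cc'})\Biggr|\ll Q^2H^{-1/5}\log H.\]
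\end{proposition}

\begin{proof}
Take $L=H^{1/5}$. Up to an error $O(Q^2/L)$, the left-hand side is $B(w)/H$ with $w(k,t)=\beta(k)R(k\ol t)$, for suitable $\beta(k)$ of absolute value $1$. We will show that
\begin{equation}\label{second}
\sum_{d\le HL}\ \sum_{c_1,c_2\le Q}|C_d(c_1,c_2)|^2\ll Q^2H^2(\log H)^3.
\end{equation}
Granting this, Lemma \ref{switch} and the Cauchy--Schwarz inequality give $B(w)\ll Q^2H^{3/4}L^{1/4}\log H$, which proves the proposition.

Opening the square in \eqref{second} produces variables $k_1,\dots,k_4\le H$ and the linear forms
\[\Lambda=k_1c_2-k_2c_1,\qquad\Lambda'=k_3c_2-k_4c_1.\]
Both must be multiples of $d$ lying in $dI$.

First suppose that $k_1k_4=k_2k_3$. Write $k_1=tl_1$ and $k_2=tl_2$ with $(l_1,l_2)=1$. There are at most $H/\max(l_1,l_2)$ choices of $k_3,k_4$, and $d\mid\Lambda$ for $O(Q^2(d,t)/d)$ pairs $c_1,c_2$. These terms contribute
\[\ll Q^2H\sum_{t\le H}\ \sum_{d\le HL}\frac{(d,t)}d\sum_{l_1,l_2\le H/t}\frac1{\max(l_1,l_2)}\ll Q^2H^2(\log H)^3.\]

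Now fix $d$ and $k_1,\dots,k_4$ with $k_1k_4\ne k_2k_3$. Since $\ell>H^2$, the forms $c_1,c_2,\Lambda,\Lambda'$ are pairwise non-proportional modulo $\ell$. Hence so are the quadratic forms
\[\Omega_1=c_1\Lambda,\quad\Omega_2=c_2\Lambda,\quad\Omega_3=c_1\Lambda',\quad\Omega_4=c_2\Lambda'.\]
We must sum the function
\[\Phi(c_1,c_2)=\prod_{i=1}^4R\bigl(dk_i\ol{\Omega_i(c_1,c_2)}\bigr)\]
over those points of a convex subset of $[1,Q]^2$ which lie in certain classes modulo $d$.

On a line $\{uz\mid u\in\F_\ell^*\}$ of $\F_\ell^2$, the four Kloosterman sums in $\Phi$ have arguments $\alpha_iu^{-4}$, where $\alpha_i=\alpha d^2k_i^2\,\Omega_i(z)^{-2}$. The $\alpha_i$ are defined and distinct unless $z$ is a zero of one of the nonzero forms $\Omega_i$ or $k_{i'}\Omega_i\pm k_i\Omega_{i'}$ ($i\ne i'$). This excludes $O(1)$ lines. Applying Lemma \ref{katz} on the others, we get
\[\sum_{c_1,c_2\bmod\ell}\Phi(c_1,c_2)\,e\Bigl(\frac{h_1c_1+h_2c_2}\ell\Bigr)\ll\ell^{3/2}\]
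for all $h_1,h_2$. By completion, the sum of $\Phi$ over a product of two arithmetic progressions of difference $d$ and length $M=\lceil\ell^{5/6}\rceil$ is $O(\ell^{3/2}\log^2\ell)$.

Tile the plane by squares of side $dM$, noting that $dM\le Q$. The squares inside our convex set break into $O(Q^2/M^2)$ such products. The squares meeting its boundary contain $O(QdM)$ points in all. As $\ell\le Q$, the sum of $\Phi$ is
\[\ll Q^2\ell^{-1/6}\log^2\ell+Qd\ell^{5/6}\ll Q^2d\,\ell^{-1/7}.\]
The total over $d\le HL$ and $k_1,\dots,k_4$ is $O(Q^2H^7\ell^{-1/7})=O(Q^2)$. This proves \eqref{second}.
\end{proof}

\section{Equidistribution of Kloosterman sums}\label{Equi}

Fix $r\ge2$ and a nonzero integer $b$. For positive integers $m,N$, let $a=bm^2/N^2$. If $P=p_1\cdots p_r$ is a product of distinct primes not dividing $bmN$, then
\[\Kl(a;P)=\kappa_1\cdots\kappa_r,\qquad\kappa_i=\Kl\bigl(a\,\ol{(P/p_i)}^{\,2};p_i\bigr).\]
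Let $D(m,N)$ be the discrepancy of the points $(\kappa_1,\dots,\kappa_r)\in[-2,2]^r$ as $(p_1,\dots,p_r)$ runs through all such tuples with $p_i\le x$.

\begin{theorem}\label{dist}
Let $A=1344(2r+1)$, let $x$ be large, and let $H$ be an integer with $(\log x)^A\le H\le x^{1/100}$.
\begin{enumerate}
\item For prime levels,
\[\frac1{H\pi(H)}\sum_{\substack{N\le H\\N\ {\rm prime}}}\ \sum_{m\le H}D(m,N)\ll H^{-1/A}.\]
\item If $\log H/\log\log x\to\infty$, then
\[\frac1{H^2}\sum_{N\le H}\sum_{m\le H}D(m,N)\longrightarrow0.\]
If $H\ge x^\e$, this average is $O_\e(H^{-1/A})$.
\item If $r$ is odd, then for every level $N\le H$,
\[\frac1H\sum_{m\le H}D(m,N)\ll H^{-1/A}.\]
\end{enumerate}
The implied constants may depend on $r$ and $b$.
\end{theorem}

\noindent{\em Remarks:} (1) For even $r$, the proof uses nothing about Kloosterman sums beyond twisted multiplicativity, Weil's bound and the vertical law.\smallskip

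\noindent(2) No argument of this generality can reach $r=1$. The values of a function on $\F_p^*$ at the fractions $m/N$ with $m,N\le H$ can be changed at will without disturbing its vertical law. In this sense two is the least possible number of primes.

\begin{proof}
We keep only the tuples in which every $p_i>x^{1/2}$. This changes $D(m,N)$ by $O(x^{-1/3})$. The remaining primes exceed $H^{50}$ and do not divide $bmN$, and there are $\gg(x/\log x)^r$ tuples. Let $W_{\mathbf j}(m,N)$ be the mean of $\prod_iX_{j_i}(\kappa_i)$ over them, where $\mathbf 0\ne\mathbf j\in\{0,\dots,J\}^r$. Write
\[R_{i,p}(u)=\frac{X_{j_i}(\Kl(bu^2;p))}{j_i+1},\qquad s=\lfloor r/2\rfloor,\qquad Q=x^s.\]
For rough $c\le Q$, define
\[f_c(u)=\frac1{s!}\sum_{p_1\cdots p_s=c}\ \prod_{i=1}^sR_{i,p_i}\bigl(u\,\ol{c/p_i}\bigr),\]
the sum being over ordered tuples of distinct primes in $(x^{1/2},x]$. Define $g_c$ in the same way from the indices $s+1,\dots,2s$. Then $|f_c|,|g_c|\le1$.

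Suppose $r=2s$. The sum of $\prod_iX_{j_i}(\kappa_i)$ over our tuples is exactly $(s!)^2\prod_i(j_i+1)$ times the inner sum in Theorem \ref{main}. By symmetry we may assume that $j_1\ge1$. By the Chinese remainder theorem and Lemma \ref{katz} (with $v=2$), the mean of $f_c$ over $(\Z/c\Z)^*$ is $O(x^{-1/4})$. Subtracting this mean changes the inner sum by $O(Q^2x^{-1/4})$, and Theorem \ref{main} applies to half of what remains. Since $\Delta\ge1/H$, we find that the average of $|W_{\mathbf j}(m,N)|$ over $m\le H$ and $N\in\cN$ is
\begin{equation}\label{Wj}
\ll J^r\Delta^{1/336}(\log x)^{r+1}.
\end{equation}

Suppose $r=2s+1$. We may now assume that $j_r\ge1$. Fix $N$ and $p_r=\ell$. Apply Proposition \ref{extra} with $R(u)=R_{r,\ell}(u\ol N)$ to the functions $f_c(u\ol{N\ell})$ and $g_c(u\ol{N\ell})$, taking these to be zero when $\ell\mid c$. On summing over $\ell$, we see that the average of $|W_{\mathbf j}(m,N)|$ over $m$ alone is $\ll J^rH^{-1/5}(\log x)^{r+1}$. So \eqref{Wj} holds for each single level, with $1/H$ in place of $\Delta$.

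In either case, Lemma \ref{ET} shows that the corresponding average of $D(m,N)$ is
\[\ll x^{-1/3}+J^{-1}+J^{2r}\Delta^{1/336}(\log x)^{r+1}.\]
Choosing $J$ to balance the last two terms, and recalling that $D(m,N)\le1$, we obtain the bound
\begin{equation}\label{final}
\ll\Delta^{4/A}\log x.
\end{equation}
As $\log x\le H^{1/A}$, this is $O(H^{-1/A})$ whenever $\Delta\ll H^{-1/2}$. In particular, part 3 follows.

It remains to estimate \eqref{Delta}. An integer $\nu\le Q^3$ has $O(\log x)$ prime factors. Thus if $\cN$ is the set of primes up to $H$, then $\Delta\ll(\log x)/\pi(H)\ll H^{-1/2}$, which gives part 1. If $H\ge x^\e$ and $\cN=\{1,\dots,H\}$, then $\Delta\ll_\e H^{-1/2}$ by the divisor bound.

Lastly, suppose only that $\log H/\log\log x\to\infty$. Let $\cN$ consist of the $N\le H$ having a prime factor greater than $y=(\log x)^{A+1}$. Since $\log H/\log y\to\infty$, this set omits only $o(H)$ integers. At most
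\[\sum_{p\mid\nu,\ p>y}\frac Hp\ll\frac H{(\log x)^A}\]
of its elements divide a given $\nu\le Q^3$. Hence \eqref{final} is $O((\log x)^{-3})$, and part 2 follows.
\end{proof}

\begin{corollary}
Let $r=2$, and let $H$ be as in Theorem \ref{dist}. Among the pairs $m,N\le H$ with $N$ prime, all but a proportion $O(H^{-1/(2A)})$ have the following property. For every continuous function $\phi$ on $[-4,4]$,
\[\frac1{\pi(x)^2}\sum_{p\ne q\le x}\phi\bigl(\Kl(bm^2/N^2;pq)\bigr)=\iint\phi(t_1t_2)\,d\mu_\infty(t_1)\,d\mu_\infty(t_2)+o_\phi(1),\]
and each sign is taken by $(\frac12+o(1))\pi(x)^2$ of these Kloosterman sums. Here and below, primes dividing $bmN$ are omitted.
\end{corollary}

\begin{proof}
By part 1 and Markov's inequality, $D(m,N)\le H^{-1/(2A)}$ outside a set of the stated proportion. For the first assertion, approximate $\phi(t_1t_2)$ uniformly by step functions. For the second, take the boxes to be the four quadrants.
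\end{proof}

In particular, for these parameters the sums have mean square $1+o(1)$, and a positive proportion of them exceed $4-\e$, so Weil's bound is sharp.

We close with Katz's question about Maass forms. Xi (\cite{Xi}, Conjectures 2.1 and 2.2) has conjectured that Kloosterman sums do not correlate with Hecke eigenvalues. Because the functions in Theorem \ref{main} are arbitrary, we can prove the analogous statement for the present family.

\begin{theorem}
Let $\lambda(n)$ be the Hecke eigenvalues of a fixed Maass newform. Let $A=6720$ and $(\log x)^A\le H\le x^{1/100}$. Then
\[\frac1{H\pi(H)}\sum_{\substack{N\le H\\N\ {\rm prime}}}\ \sum_{m\le H}\Bigl|\sum_{p\ne q\le x}\lambda(pq)\Kl(bm^2/N^2;pq)\Bigr|\ll\pi(x)^2H^{-1/A},\]
where the implied constant depends on $b$ and on the form.
\end{theorem}

\begin{proof}
We have $\lambda(pq)=\lambda(p)\lambda(q)$, and $\sum_{n\le y}|\lambda(n)|^2\ll y$ by Rankin--Selberg theory. Let $Y=\Delta^{-1/1008}$, where $\cN$ is the set of primes up to $H$ and $Q=x$. The pairs in which either prime is at most $x^{1/2}$, or has $|\lambda|>Y$, contribute $O(x^{3/2}+x^2/Y)$.

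For the other primes take
\[f_p(u)=g_p(u)=\frac{\lambda(p)\Kl(bu^2;p)}{2Y},\]
and subtract the mean of $f_p$ as in the proof of Theorem \ref{dist}. By Theorem \ref{main}, their average contribution is $O(x^2Y^2\Delta^{1/336}\log H)$. The total is thus
\[\ll x^2\Delta^{1/1008}\log H\ll\pi(x)^2H^{-1/1008}(\log x)^4,\]
because $\Delta\ll(\log x)^2/H$. The result follows from $\log x\le H^{1/A}$.
\end{proof}

\end{document}
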